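# Exact front asymptotics for the Fisher–KPP equation in the whole fast doubly nonlinear range

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $u_t=\Delta_pu^m+u(1-u)$ with $0<1-m(p-1)<p/N$, Audrito and Vázquez located the level sets up to a constant factor. We prove uniform convergence to an explicit radial profile and compute the exact prefactor, for general reactions. We also treat the two ranges they left open. At the critical exponent every solution invades, and the front carries a factor $t^{-1/p}$. In the very fast range small solutions vanish in finite time, while invading solutions converge to a profile that spreads at a different exponential rate.

## 1. Introduction

Let $N\ge1$, $m>0$, $p>1$, and assume $\gamma:=1-m(p-1)>0$. (This is $\widehat\gamma$ in [AV].) We study
$$u_t=\Delta_pu^m+f(u)\quad\text{in }\mathbb R^N\times(0,\infty),\qquad u(\cdot,0)=u_0, \tag{1}$$
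where
$$f\in C^1([0,1]),\quad f(0)=f(1)=0,\quad f>0\text{ on }(0,1),\quad f'(0)=1. \tag{2}$$
Any $f'(0)>0$ reduces to $f'(0)=1$ by scaling. We assume neither concavity nor $f(u)\le u$.

### Previous results

The best rigorous results I know of are those of Audrito and Vázquez [AV]. They assume $\gamma<p/N$, $f$ concave and $u_0\le C|x|^{-p/\gamma}$, and show that the level sets lie at $|x|=e^{(\gamma/p+o(1))t}$. For $f(u)=u(1-u)$, their Theorem 1.4 improves this to
$$C^{-1}e^{\gamma t/p}\le |x|\le Ce^{\gamma t/p}, \tag{3}$$
with $C$ depending on the level. For $\gamma=p/N$ they leave even the exponential lower bound open. For $\gamma>p/N$ they conjecture extinction of small solutions [AV, §9].

Alfaro and Giletti [AG] later found the exponential rate, up to an arbitrarily small error, for $N=1$, $p=2$ and algebraic initial tails. For linear fractional diffusion, Roquejoffre and Tarfulea [RT] obtained a limiting rescaled radius.

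For $p=2$ and the logistic reaction, King and McCabe [KM] derived by formal asymptotics the profile and constant of case I below. They also discuss the very fast range, and I claim no priority at the formal level for $p=2$. The critical tail of the equation without reaction was found by King [K] for $p=2$ (see also [GPV]), and formally in [AV, §9] for general $p$.

### New results

Put
$$k=\frac p\gamma,\qquad q_0=\frac{N-p}{1-\gamma},\qquad \theta=\max\{k,q_0\}.$$
Since $N=\gamma k+(1-\gamma)q_0$, there are three cases. The table defines a tail $V$ and a constant $\kappa$.

| Case | Range | $V(r)$ | $\kappa$ |
|---|---|---|---|
| I | $\gamma<p/N$, so $q_0<N<k$ | $r^{-k}$ | $(mk)^{p-1}(k-N)$ |
| II | $\gamma=p/N$, so $q_0=N=k$ | $r^{-N}(\ln r)^{-1/\gamma}$ | $(mN)^{p-1}(N-p)/p$ |
| III | $\gamma>p/N$, so $k<N<q_0$ | $r^{-q_0}$ | not used |

In cases II and III we have $N>p$. Let $A_-$ and $A_+$ be the lower and upper limits of $u_0(x)/V(|x|)$ as $|x|\to\infty$. We assume
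$$0\le u_0\le1,\qquad u_0\ge\text{const}>0\text{ on some ball},\qquad A_+<\infty. \tag{4}$$
No symmetry is assumed. Compactly supported data have $A_\pm=0$. We say that $u$ *invades* if $u\to1$ locally uniformly as $t\to\infty$.

Let $\Theta:\mathbb R\to(0,1)$ solve $\Theta'=f(\Theta)$. If $f\in C^2$, normalize it by $\Theta(\xi)\sim e^\xi$ as $\xi\to-\infty$. Set
$$U_R(x)=\Theta\big(\theta\ln(R/|x|)\big).$$
For the logistic reaction, $U_R(x)=\big(1+(|x|/R)^\theta\big)^{-1}$.

**Theorem 1.** Assume (2), (4) and $f\in C^2([0,1])$.

**(a)** In cases I and II, uniformly in $\mathbb R^N$ as $t\to\infty$,
$$U_{R_-(t)}-o(1)\le u(\cdot,t)\le U_{R_+(t)}+o(1), \tag{5}$$
where
$$R_\pm(t)=(\kappa+A_\pm^\gamma)^{1/p}\,e^{\gamma t/p}\ \text{ in case I},\qquad R_\pm(t)=\Big(\frac{N(\kappa+A_\pm^\gamma)}{t}\Big)^{1/p}e^{t/N}\ \text{ in case II}.$$
In particular, if $A_-=A_+$ and $R=R_\pm$, then
$$\|u(\cdot,t)-U_{R(t)}\|_{L^\infty(\mathbb R^N)}\to0. \tag{6}$$

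**(b)** In case III, if $u$ invades, there is $c=c(u_0)>0$ such that (6) holds with
$$R(t)=c\,\exp\Big(\frac{m(p-1)}{N-p}\,t\Big).$$

**(c)** In case III there are $\Lambda,\delta_*>0$, depending only on $m,p,N,f$, with the following properties. If $u_0\ge b$ on a ball of radius $\rho$ with $b^\gamma\rho^p\ge\Lambda$, then $u$ invades. If $u_0\le\delta_*(1+|x|)^{-q_0}$, then $u$ vanishes identically after a finite time.

By (6), the level set $\{u=\ell\}$ lies at $|x|=(1+o(1))\,e^{-\Theta^{-1}(\ell)/\theta}R(t)$. It is therefore asymptotically spherical. In cases I and II its asymptotic radius is the same for all compactly supported data.

The second theorem covers every reaction allowed in [AV].

**Theorem 2.** In case I, assume only (2) and (4). Then (5) holds with
$$R_\pm(t)=(\kappa+A_\pm^\gamma)^{1/p}\,\Theta(-t)^{-\gamma/p}.$$
If $f(u)\le u$, for instance if $f$ is concave, the bounds (3) hold if and only if $\int_0^{1/2}\frac{u-f(u)}{u^2}\,du<\infty$.

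For example, if $f(u)=u(1-\nu/|\ln u|)$ near $0$, then $R_\pm(t)\sim c_\pm t^{-\nu\gamma/p}e^{\gamma t/p}$.

**Remarks.**

1. In case II, any $f$ satisfying (2) lies between $C^2$ reactions with slopes $1\pm\eta$ at $0$. Theorem 1 and comparison then give $u\to1$ on $\{|x|\le e^{\sigma t}\}$ for every $\sigma<1/N$. This settles the critical problem of [AV, §9].
2. In case I solutions are continuous for $t>0$ (see [AV, §2.2]). The second condition in (4) can then be replaced by $u_0\ne0$, by starting the lower bound at a small positive time.
3. We do not classify the solutions in case III that neither invade nor vanish.

Barriers built from the reaction ODE are familiar for accelerating fronts [HR, BGHP, AV]. The proof of (b) adapts the stability and squeezing ideas of Fife–McLeod [FM] and Chen [C]. We apply them exponentially far ahead of the front, where diffusion and reaction balance.

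## 2. Comparison and radial barriers

A function $0\le v\le1$ has *finite energy* on $\Omega\times(t_0,t_1)$ if $v\in C([t_0,t_1];L^1(\Omega))$ and $\nabla v^m\in L^p(\Omega\times(t_0,t_1))$. Sub- and supersolutions are finite-energy functions that satisfy the corresponding inequality in distributions. Throughout, $u$ is the usual weak solution in this class, obtained as the limit of Dirichlet problems in balls (see [AL]). It is unique by the following form of Otto's comparison principle [O].

**Lemma 1.** Let $\Omega$ be $\mathbb R^N$, the exterior of a ball, or an annulus. Let $\underline v$ and $\overline v$ be a subsolution and a supersolution with $\underline v\le\overline v$ at $t_0$. If $\partial\Omega\neq\emptyset$, assume that near $\partial\Omega\times[t_0,t_1]$ one of them is uniformly continuous and $\overline v-\underline v\ge\text{const}>0$. Then $\underline v\le\overline v$.

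*Proof.* We double the time variable as in [O]. Let $H_\epsilon(\sigma)=\min\{1,\sigma_+/\epsilon\}$. Test both inequalities with
$$H_\epsilon\big(\underline v^m(x,t)-\overline v^m(x,t')\big)\,\zeta(t,t')\,\chi_\rho(x),$$
where $\zeta\ge0$ is supported near the diagonal and $\chi_\rho$ is a standard cutoff between $B_\rho$ and $B_{2\rho}$. This test function vanishes near $\partial\Omega$.

By the chain rule of [AL, O], the time derivatives produce $-\zeta_t\chi_\rho$ and $-\zeta_{t'}\chi_\rho$, multiplied respectively by
$$\int_{\overline v}^{\underline v}H_\epsilon(\sigma^m-\overline v^m)\,d\sigma\qquad\text{and}\qquad\int_{\overline v}^{\underline v}H_\epsilon(\underline v^m-\sigma^m)\,d\sigma .$$
Both integrals increase to $(\underline v-\overline v)_+$ as $\epsilon\to0$. The terms containing $H_\epsilon'$ combine with a favourable sign, by monotonicity of the $p$-Laplacian.

The terms containing $\nabla\chi_\rho$ are at most
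$$C\epsilon^{-1}\|\underline v^m\nabla\chi_\rho\|_{L^p}\,\big\||\nabla\underline v^m|+|\nabla\overline v^m|\big\|_{L^p(\{|x|>\rho\})}^{p-1}.$$
The first norm stays bounded as $\rho\to\infty$, trivially if $N\le p$ and by Hardy's inequality if $N>p$. The second tends to $0$.

Let $\rho\to\infty$, then $\epsilon\to0$, and then concentrate $\zeta$ on the diagonal. This gives $\frac d{dt}\int(\underline v-\overline v)_+\le \operatorname{Lip}(f)\int(\underline v-\overline v)_+$, and Gronwall's lemma concludes. ∎

On bounded time intervals, our barriers on unbounded domains satisfy $v=O(V)$ and $|\nabla v^m|=O(v^m/|x|)$ at infinity. They have finite energy because $V$ is integrable at infinity and $p(m\theta+1)>N$. As usual, the radial derivative of a continuous, piecewise smooth supersolution may jump downward, and that of a subsolution may jump upward.

Write $r=|x|$ and $s=\ln r$. Let $v=\Psi(\phi(s,t))$, where $\Psi'\ge0$ and $q:=-\phi_s>0$. With $P=(m\Psi^{m-1}\Psi')^{p-1}$, differentiation gives
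$$\Delta_pv^m=r^{-p}\Big[P'(\phi)q^p-P(\phi)\big((N-p)q^{p-1}+(q^{p-1})_s\big)\Big]. \tag{7}$$
For $\Psi=\exp$ this reads $\Delta_pv^m=v\,\mathcal D[\phi]$, where
$$\mathcal D[\phi]=m^{p-1}e^{-ps-\gamma\phi}\,q^{p-2}\big[(1-\gamma)q(q-q_0)-(p-1)q_s\big]. \tag{8}$$
Note that $\mathcal D[\phi+c(t)]=e^{-\gamma c(t)}\mathcal D[\phi]$. We call $\phi$ *admissible* if $\theta/2\le q\le2\theta$ and $|q_s|\le1$.

We modify $\Theta$ near the value $1$. Fix $\varepsilon\in(0,1)$ and define $L$ by $\Theta(L)=1-\varepsilon$.

* Let $\Theta_+$ solve $y'=f(y)+(y-1+\varepsilon)_+^2$ and equal $\Theta$ on $(-\infty,L]$. It reaches $1$ at a finite point $L_+$, and we continue it by $1$.
* Let $L_-=L+1$ and $\Theta_-=\Theta\circ j$. Here $j(\xi)=\xi$ for $\xi\le L$, $0\le j'\le1$, $j'=0$ on $[L_-,\infty)$, and both $j$ and $(j')^{p-1}$ are smooth.

Then $\Theta-\varepsilon\le\Theta_-\le\Theta\le\Theta_+\le\Theta+\varepsilon$ and $\sup\Theta_-<1$.

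Put $\omega_+=\Theta_+'$ and $\omega_-=f(\Theta_-)$. For $v=\Theta_\pm(\phi)$ with $\phi_t\ge0$ (this condition is needed only for the lower sign), we have
$$\pm\big(v_t-f(v)\big)\ge\pm\,\omega_\pm(\phi)\,(\phi_t-1)\qquad\text{on }\{\phi<L_\pm\}. \tag{9}$$

**Lemma 2.** Let $f\in C^2$. There is $K=K(\varepsilon)$ with the following property. Suppose that $\phi$ is admissible and
$$\pm\big(\phi_t-1-\mathcal D[\phi]\big)\ge Ke^{-ps+(1-\gamma)\phi}\qquad\text{on }\{\phi<L_\pm\}. \tag{10}$$
With the upper sign, $\Theta_+(\phi)$ satisfies the supersolution inequality. With the lower sign and $\phi_t\ge0$, $\Theta_-(\phi)$ satisfies the subsolution inequality.

*Proof.* As $\xi\to-\infty$, each of $\Theta,\Theta',\Theta''$ equals $e^\xi(1+O(e^\xi))$. Hence, for $\Psi=\Theta_\pm$, both
$$P/\omega_\pm-m^{p-1}e^{-\gamma\xi}\qquad\text{and}\qquad P'/\omega_\pm-(1-\gamma)m^{p-1}e^{-\gamma\xi}$$
are $O(e^{(1-\gamma)\xi})$ on $(-\infty,L_\pm)$. By (7),
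$$\big|\Delta_pv^m/\omega_\pm(\phi)-\mathcal D[\phi]\big|\le Ke^{-ps+(1-\gamma)\phi}.$$
Combine this with (9). Where $\phi>L_\pm$, the function $v$ is a constant that satisfies the required inequality. The corner of $\Theta_+$ at $L_+$ has the right sign. ∎

## 3. Positivity, tails and invasion

This section uses only $f\in C^1$. We write $p'=p/(p-1)$.

**Lemma 3.** There is $c_0=c_0(m,p,N)>0$ with the following property. Suppose $u(\cdot,t_0)\ge b$ on $B_{2\rho}(x_0)$, and let $0\le\tau\le c_0b^\gamma\rho^p$. Then $u(\cdot,t_0+\tau)\ge c_0b$ on $B_\rho(x_0)$, and
$$u(x,t_0+\tau)\ge c_0(\tau/\rho^p)^{1/\gamma}\,V\big(e+|x-x_0|/\rho\big)\quad\text{in }\mathbb R^N.$$

*Proof.* Since $f\ge0$, we may use subsolutions of $v_\tau=\Delta_pv^m$. By the scaling of that equation, we may take $b=\rho=1$ and $x_0=0$.

Let $Y=(1-|x/2|^{p'})_+$ and $\zeta=Y^i$, where $(im-1)(p-1)=2$. Then $\Delta_p\zeta^m=-c\operatorname{div}(xY^2)$, which is bounded, and nonnegative where $Y$ is small. So $\Delta_p\zeta^m\ge-C\zeta$, and $(1-C\tau)\zeta$ is a subsolution for $\tau\le1/(2C)$. For these times $u\ge\text{const}>0$ on $B_{3/2}$.

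For $s\ge0$ define, in cases I, II and III respectively,
$$\psi=-ks,\qquad\psi=-Ns-\gamma^{-1}\ln(1+s),\qquad\psi=-q_0s+e^{-\gamma(q_0-k)s}.$$
In each case $q_s\le0$, and (8) gives $\inf\mathcal D[\psi]>0$. Also $e^{\psi}$ is comparable to $V(e+r)$.

If $c\le\gamma\inf\mathcal D[\psi]$, then $(c\tau)^{1/\gamma}e^\psi$ is a subsolution in $\{r>1\}$ that vanishes at $\tau=0$. For small $c$ it lies strictly below $u$ near $r=1$. Apply Lemma 1. ∎

Next, for $\vartheta>\theta$, set
$$F(x)=(1+r^{p'})^{-\vartheta/p'},\qquad X=\frac{r^{p'}}{1+r^{p'}},\qquad\vartheta_1=(1-\gamma)\vartheta+p>N.$$
The flux $|\nabla F^m|^{p-2}\nabla F^m$ equals $-(m\vartheta)^{p-1}x(1+r^{p'})^{-\vartheta_1/p'}$. Therefore
$$\frac{\Delta_pF^m}{F}=(m\vartheta)^{p-1}(1-X)^{-\gamma(\vartheta-k)/p'}(\vartheta_1X-N)\ge K_\vartheta(\vartheta_1X-N),$$
where $K_\vartheta=(m\vartheta)^{p-1}(1-N/\vartheta_1)^{-\gamma(\vartheta-k)/p'}$. The inequality holds because the prefactor increases with $X$ and equals $K_\vartheta$ where $\vartheta_1X=N$.

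Let $\mu(b)=\inf_{0<\sigma\le b}f(\sigma)/\sigma$ and $\mu_0=\mu(1/2)$. It follows that $b(t)F((x-x_0)/\rho(t))$ is a subsolution whenever
$$\frac{b'}b+\vartheta X\frac{\rho'}\rho\le\mu(b)+d\,(\vartheta_1X-N)\quad\text{for all }X\in[0,1],\qquad d:=K_\vartheta b^{-\gamma}\rho^{-p}. \tag{11}$$

**Lemma 4.** If $u(\cdot,t_0)\ge bF((\cdot-x_0)/\rho)$ with $b\le1/2$ and $Nd<\mu_0$, then $u$ invades.

*Proof.* Fix $b_1\in(1/2,1)$. First keep $b$ fixed and let $\vartheta\rho'/\rho=\mu_0-Nd(t_0)$, so that $\rho\to\infty$ and $d$ decreases to $0$. At any time when $Nd\le\mu(b_1)/2$, freeze $\rho$ and let $b'/b=\mu(b_1)/2$ until $b=b_1$. Then freeze $b$ too.

Condition (11) holds throughout. The final $\rho$ can be arbitrarily large, and $b_1$ can be arbitrarily close to $1$. ∎

In the rest of this section we are in case I or II. Put $g(s)=\ln V(e^s)$ for $s\ge1$.

**Lemma 5.** For each $\eta\in(0,\kappa)$ there is $s_\eta\ge1$ with the following property. For all $B\ge0$ and $s_1\ge1$, there is a smooth $h$ with values in $[0,B]$, equal to $B$ for $s\le s_1$ and to $0$ for large $s$, such that on $[s_\eta,\infty)$ the functions $g\pm h$ are admissible and
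$$\mathcal D[g+h]\le\kappa+\eta,\qquad\mathcal D[g-h]\ge\kappa-\eta.$$

*Proof.* Take $h=B\chi(\delta\ln(s/s_1))$, where $\chi$ decreases smoothly from $1$ on $(-\infty,0]$ to $0$ on $[1,\infty)$. For $\delta\le1$ we have $s(|h'|+|h''|)\le CB\delta$.

In case I, $e^{-ps-\gamma g}=1$ and $q=k\mp h'$. In case II, $e^{-ps-\gamma g}=s$ and $q-q_0=1/(\gamma s)\mp h'$. In both cases, for small $B\delta$, (8) gives
$$e^{\pm\gamma h}\,\mathcal D[g\pm h]=\kappa+O(1/s)+O(B\delta).$$
Take $s_\eta$ large and $\delta$ small, and use $h\ge0$. ∎

Define
$$G_\pm(t)=(\kappa+A_\pm^\gamma)e^{\gamma t}-\kappa,\qquad a_\pm=\gamma^{-1}\ln(\kappa+A_\pm^\gamma).$$

**Lemma 6.** In cases I and II, $u$ is locally bounded away from zero in $\mathbb R^N\times(0,\infty)$, and it invades. For every $T>0$,
$$\liminf_{|x|\to\infty}u(x,T)/V(|x|)\ge G_-(T)^{1/\gamma}. \tag{12}$$

*Proof.* Let $T^*$ be the supremum of the times $T$ such that $u$ is locally bounded away from zero in $\mathbb R^N\times(0,T]$. By Lemma 3, $T^*>0$.

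*Step 1: (12) holds for $T<T^*$.* If $A_->0$, take $t_0=0$ and $0<G(0)<A_-^\gamma$. Otherwise take $t_0\in(0,T)$ and $G(t_0)=0$. For small $\eta$, solve $G'=\gamma((1-\eta)G+\kappa-\eta)$.

By Lemma 5, $v=G^{1/\gamma}e^{g-h}$ satisfies $v_t\le\Delta_pv^m+(1-\eta)v$ for $s>s_\eta$. Choose $s_1>s_\eta$ so large that, whatever $B$ is, $f(v)\ge(1-\eta)v$ for $s\ge s_1$ and $t\le T$. Require also that $u(\cdot,t_0)\ge G(t_0)^{1/\gamma}V$ for $s\ge s_1-1$.

Near the sphere $s=s_1$, $u$ is bounded away from zero for $t_0\le t\le T$. When $t_0=0$ this uses the first assertion of Lemma 3. For large $B$, Lemma 1 therefore gives $u\ge v$ on $\{s>s_1\}$. Now let $\eta\to0$, and let $G(0)\to A_-^\gamma$ or $t_0\to0$.

*Step 2: a global subsolution.* Fix $0<T<T^*$. For a new small parameter $\eta$, take $\vartheta=k+\eta$ and $b_0^\gamma=\gamma\eta\,G_-(T)/2$. For $s\ge1$,
$$F^\gamma\le r^{-p}e^{-\gamma\eta s}\le\frac{r^{-p}}{\gamma\eta s}\le\frac{V^\gamma}{\gamma\eta}.$$
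By (12), $u(\cdot,T)\ge b_0F$ outside a ball that does not depend on $\eta$. Since $b_0\to0$ with $\eta$, this holds everywhere for small $\eta$.

Starting from $b(T)=b_0$ and $\rho(T)=1$, solve
$$b'/b=\mu_0-Nd,\qquad\rho'/\rho=\vartheta_1d/\vartheta .$$
Then (11) holds as long as $b\le1/2$. Since $\vartheta_1=\vartheta-\gamma\eta$ and $N\le k$, we have $N-k\vartheta_1/\vartheta\le\eta$. Moreover $K_\vartheta\to(mk)^{p-1}$ as $\eta\to0$; in case II this follows from $\eta\ln\eta\to0$. Hence, for small $\eta$,
$$d'\le\gamma d\,(\eta d-\mu_0),\qquad\eta\,d(T)\le\frac{C_*}{G_-(T)},\qquad C_*:=\frac{4(mk)^{p-1}}\gamma. \tag{13}$$

*Step 3: $T^*=\infty$.* By (13), $(1/d)'\ge-\gamma\eta$. So $d$ stays finite on $[T,T+\tau]$, where $\tau=G_-(T)/(2\gamma C_*)$. On this interval $0<b\le b_0e^{\mu_0\tau}<1/2$ if $\eta$ is small. Thus
$$T^*\ge T+\frac{G_-(T)}{2\gamma C_*}\qquad\text{for every }0<T<T^*.$$
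This forces $T^*=\infty$.

*Step 4: invasion.* Choose $T$ with $C_*/G_-(T)<\mu_0$. By (13), $d$ decreases to $0$. The amplitude $b$ does not increase while $Nd\ge\mu_0$. We therefore reach a time with $Nd<\mu_0$ while $b$ is still below $1/2$, and Lemma 4 applies. ∎

## 4. Proof of Theorem 1(a)

In Sections 4 and 5, $f\in C^2$. The next lemma holds in all three cases.

**Lemma 7.** Given $\varepsilon,\eta\in(0,1)$, the following holds for every sufficiently large $s_0$. Suppose that:

* $u\ge\frac12(1+\sup\Theta_-)$ for $s\le s_0+1$ and $t\ge T$;
* $\psi(s)$ is admissible on $[s_0,\infty)$, with $\mathcal D[\psi]\ge0$ and $\Theta(\psi)=O(V)$ at infinity;
* $u(\cdot,T)\ge\Theta_-(T+\psi)$ for $s\ge s_0$.

Then $u\ge\Theta_-(t+\psi-\eta)$ for $s\ge s_0$ and $t\ge T$.

*Proof.* Put $t_1=-\psi(s_0)$ and $\nu=\min\{1-\gamma,\,p/(2\theta)\}$. Define
$$J(t)=\frac{\eta\nu}2\int_{-\infty}^te^{-\nu|\tau-t_1|}\,d\tau\in(0,\eta),\qquad\phi=t+\psi-J.$$
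Then $\phi_t\ge0$ and $-(\phi_t-1-\mathcal D[\phi])\ge J'$. By admissibility,
$$t-t_1-2\theta(s-s_0)-1\le\phi\le t-t_1.$$
Use the right inequality when $t\le t_1$ and the left one when $t\ge t_1$. On $\{\phi<L_-\}$ this gives
$$e^{-ps+(1-\gamma)\phi}\le C(\varepsilon)\,e^{-ps_0}e^{-\nu|t-t_1|}.$$
So (10) holds once $s_0$ is large, independently of $\psi$ and $T$. Apply Lemmas 2 and 1 in $\{s>s_0\}$. ∎

Fix small $\varepsilon$ and $\eta$.

**Lower bound.** Take $s_0\ge s_\eta$ as in Lemma 7. By Lemma 6, we can choose $T$ so that the first hypothesis of Lemma 7 holds and $G_-(T)^{1/\gamma}>e^{T+a_--\eta}$. By (12), there is $s_1>s_0$ with
$$u(\cdot,T)\ge\Theta(T+a_--\eta+g)\quad\text{for }s\ge s_1.$$
Take $\psi=a_--\eta+g-h$, with $h$ from Lemma 5. Since $u(\cdot,T)$ is bounded away from zero for $s\le s_1$, the third hypothesis holds for large $B$. Hence, outside a fixed ball,
$$u\ge\Theta_-(t+g+a_--2\eta)\qquad\text{for }t\ge T.$$

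**Upper bound.** Let $G=(\kappa+A_+^\gamma+2\eta)e^{\gamma t}-\kappa-\eta$, so that $G'=\gamma(G+\kappa+\eta)$ and $G(0)>A_+^\gamma$. Put
$$\phi=\gamma^{-1}\ln G(t)+g+h+\eta(1-e^{-\gamma t/2}).$$
By Lemma 5, $\phi_t-1-\mathcal D[\phi]\ge\frac{\eta\gamma}2e^{-\gamma t/2}$ for $s\ge s_\eta$.

Choose $s_1\ge s_\eta$ so large that
$$u_0\le\Theta(\gamma^{-1}\ln G(0)+g)\ \text{ for }s\ge s_1,\qquad Ke^{(1-\gamma)L_+-ps_1}\le\eta\gamma/2.$$
Then choose $B$ so that $\phi(s_1,0)>L_+$. Since $\phi_t\ge1$ and $q\le2k$, a point with $s\ge s_1$ and $\phi<L_+$ satisfies $s\ge s_1+t/(2k)$. So (10) holds.

Thus $\Theta_+(\phi)$, extended by $1$ for $s\le s_1$, is a supersolution in $\mathbb R^N$. By Lemma 1 it lies above $u$.

**Conclusion.** The function $\Theta$ is Lipschitz, $u\to1$ on fixed balls, and $\varepsilon,\eta$ are arbitrary. Therefore, uniformly for $s\ge1$,
$$\Theta(t+g+a_-)-o(1)\le u\le\Theta(t+g+a_+)+o(1).$$

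In case I, $t+g+a_\pm=\theta(\ln R_\pm-s)$ exactly. In case II the two sides differ by $o(1)$ when $s-\ln R_\pm(t)$ is bounded, because then $\ln s=\ln(t/N)+o(1)$. Both sides decrease in $s$, and $\Theta$ has limits $0$ and $1$. This proves (5). ∎

## 5. The very fast range

In this section $\theta=q_0>N>k$.

### Proof of Theorem 1(c)

Suppose $u_0\ge b$ on $B_{2\rho}(x_0)$. Apply Lemma 3 with $\tau=c_0b^\gamma\rho^p$ and take $\vartheta=\theta+1$. This gives $u(\cdot,\tau)\ge c_1bF((\cdot-x_0)/\rho)$ for some $c_1=c_1(m,p,N)\in(0,1/2]$. Lemma 4 applies if $b^\gamma\rho^p$ is large.

For extinction, define $Q>0$ by
$$Q(r)^m=\int_r^\infty\Big(\rho^{1-N}\int_0^\rho\sigma^{N-1}(1+\sigma)^{-\theta}d\sigma\Big)^{1/(p-1)}d\rho .$$
Since $\theta>N>p$, $Q$ is comparable to $(1+r)^{-\theta}$. Thus $-\Delta_pQ^m=(1+r)^{-\theta}\ge cQ$. Hence $b(t)Q$ is a supersolution if $b'=\operatorname{Lip}(f)\,b-c\,b^{1-\gamma}$ and $b(0)$ is small. Such a $b$ decreases to $0$ in finite time. ∎

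### Proof of Theorem 1(b)

Assume that $u$ invades, and fix $\varepsilon$. Set
$$\xi=t-\theta s,\qquad\beta=\frac1{\theta-k},\qquad z=s-\beta t.$$
Then $\mathcal D[\xi]=0$ and $e^{-ps-\gamma\xi}=e^{\gamma z/\beta}$. The front will lie where $\xi$ is bounded, but the constant $c$ is selected where $z$ is bounded.

**Step 1: rough bounds.** *There is $M>0$ such that, for all large $t$,*
$$\Theta_-(\xi-M)\le u\le\Theta_+(\xi+M)\quad\text{in }\mathbb R^N. \tag{14}$$

For the upper bound take $\phi=\xi+M-e^{-pt/\theta}$. On $\{\phi<L_+\}$ the right side of (10) is at most $Ce^{-p(t+M)/\theta}$. So for large $M$, (10) holds and $u_0\le\Theta_+(\phi(\cdot,0))$.

For the lower bound, invasion and Lemma 3 give $u(\cdot,T)\ge c(1+r)^{-\theta}$ for large $T$. Apply Lemma 7 with $\psi=-\theta s-B$ and $B$ large. For $s\le s_0$ we have $u>\sup\Theta_-$.

**Step 2: stability.** *There are $\lambda>0$, $C_1\ge1$ and $\delta_0\in(0,1)$ with the following property. Let $|a|\le M+1$, let $0<\delta\le\delta_0$, and let $T$ be large depending on $\delta$. Put*
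$$E=\delta e^{-\lambda\beta(t-T)}\cosh\lambda z.$$
*If $u\le\Theta_+(\xi+a+E)$ at time $T$, then $u\le\Theta_+(\xi+a+C_1\delta+E)$ for $t\ge T$. If $u\ge\Theta_-(\xi+a-E)$ at time $T$, then $u\ge\Theta_-(\xi+a-C_1\delta-E)$ for $t\ge T$.*

To prove this, write $\delta(t)=\delta e^{-\lambda\beta(t-T)}$ and $J(t)=C_1(\delta-\delta(t))$. Set
$$\phi=\xi+a\pm\big(J+\min\{E,2M+2\}\big).$$
Where $E<2M+2$ we have $|E_s|\le\lambda(2M+2)$ and $0\le E_{ss}\le\lambda^2(2M+2)$. Fix $\lambda$ so small that $\phi$ is admissible away from its corners and
$$(p-1)\lambda\le(1-\gamma)\theta/4,\qquad\lambda\beta\le\min\{\gamma,\,p/\theta\}.$$

We will choose $\delta_0$ so that $J\le1$ and $J'\le1$. Then $|\phi-\xi|\le3M+4$. Consequently $D:=m^{p-1}q^{p-2}e^{-ps-\gamma\phi}$ is comparable to $e^{\gamma z/\beta}$, with constants independent of $a,\delta,T,C_1$.

We have $E_t=-\lambda\beta\,\delta(t)e^{\lambda z}$. Where $E<2M+2$, (8) gives
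$$\begin{aligned}\pm(\phi_t-1-\mathcal D[\phi])&=J'+E_t+D\big[(1-\gamma)qE_s-(p-1)E_{ss}\big]\\&\ge J'+\delta(t)\Big[(ce^{\gamma z/\beta}-C)e^{\lambda z}-Ce^{(\gamma/\beta-\lambda)z}\Big]\\&\ge J'-C_0\,\delta(t).\end{aligned}$$
The last step holds because the bracket is bounded for $z\le0$ and tends to $+\infty$ as $z\to+\infty$. Where $E>2M+2$, the left side equals $J'$.

Take $C_1\ge\max\{1,(C_0+1)/(\lambda\beta)\}$, and then fix $\delta_0$. The left side of (10) is now at least $\delta(t)$. On $\{\phi<L_\pm\}$ the right side is at most $Ce^{-pt/\theta}$, which is at most $\delta(t)$ for $t\ge T$ if $T$ is large.

The corners at $E=2M+2$ have the right sign. For the lower sign, $\phi_t\ge1-J'\ge0$. The ordering at time $T$ follows from the hypothesis and (14). Lemmas 2 and 1 prove the claim.

**Step 3: convergence where $z$ is bounded.** On $\{|z|\le Z\}$ we have $\xi=-k\beta t-\theta z\to-\infty$. By (14), for large $t$ the phase $\alpha:=\Theta^{-1}(u)-\xi$ is defined there, with $|\alpha|\le M$ and $\alpha=\ln u-\xi+o(1)$. Put
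$$\bar a=\lim_{Z\to\infty}\ \limsup_{t\to\infty}\ \sup_{|z|\le Z}\alpha\ \in[-M,M].$$
This number does not depend on $\varepsilon$. *We claim that $\alpha\to\bar a$ uniformly on each set $\{|z|\le Z\}$.*

Suppose not. Then there are points $(x_n,T_n)$ with $T_n\to\infty$, $z$ bounded, and $\limsup\alpha(x_n,T_n)<\bar a$. Define
$$u_n(y,t)=e^{k\beta T_n}u(e^{\beta T_n}y,\,T_n+t).$$
On compact subsets of $(\mathbb R^N\setminus\{0\})\times\mathbb R$ we have $u_n=e^{t+\alpha+o(1)}|y|^{-\theta}$. There $u_n$ lies between positive constants and solves
$$\partial_tu_n=\Delta_pu_n^m+f_n(u_n),\qquad f_n(\sigma)=e^{k\beta T_n}f(e^{-k\beta T_n}\sigma),$$
where $f_n(\sigma)\to\sigma$ locally uniformly.

This equation has the form $\partial_tu_n=\operatorname{div}(c_n|\nabla u_n|^{p-2}\nabla u_n)+O(1)$, with $c_n$ between positive constants. Bounded solutions of such equations satisfy uniform interior Hölder estimates ([D, Chapters III and IV]; [LSU] for $p=2$). So a subsequence converges locally uniformly to a continuous $w$ with
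$$w\le W:=e^{t+\bar a}|y|^{-\theta},\qquad w(y_0,0)<W(y_0,0)\ \text{ for some }y_0\neq0.$$

We now spread this strict inequality. Define $Z>0$ by $\cosh\lambda Z=4C_1$. Let $\Omega\Subset\mathbb R^N\setminus\{0\}$ be an open annulus containing $y_0$ and $S=\{y:|\ln|y|-\beta|\le Z\}$. It is connected because $N>p>1$.

Put $\mathcal N[v]=v_t-\Delta_pv^m-v$. We have $\mathcal N[W]=0$, $W>0$ and $\nabla W\ne0$. So, for $\zeta$ smooth on $\overline\Omega\times[0,1]$,
$$\mathcal N[W-\sigma\zeta]=-\sigma\mathcal P\zeta+O(\sigma^2)\qquad\text{as }\sigma\to0,$$
where $\mathcal P$ is a linear, uniformly parabolic operator with smooth coefficients.

Solve $\mathcal P\zeta_0=0$ with zero lateral data and with a nonzero smooth initial datum $\ge0$, compactly supported in $\Omega\cap\{w(\cdot,0)<W(\cdot,0)\}$. By the classical strong maximum principle, $\zeta_0(\cdot,1)>0$ on $S$. Put $\zeta=\zeta_0-\delta'e^{Ct}$, with $C$ large and then $\delta'>0$ small. Then $\mathcal P\zeta<0$ on $\overline\Omega\times[0,1]$, and $\zeta(\cdot,1)>0$ on $S$.

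For small $\sigma>0$, the function $v=W-\sigma\zeta$ satisfies $\mathcal N[v]>0$ on $\overline\Omega\times[0,1]$, and $v>w$ on the parabolic boundary. For large $n$ it is therefore a supersolution of the equation for $u_n$, strictly above $u_n$ on that boundary. Lemma 1, applied in the original variables, gives $u_n\le v$. Hence there is $\eta\in(0,\delta_0)$ such that, for large $n$,
$$\alpha(\cdot,T_n+1)\le\bar a-\eta\quad\text{on }\{|z|\le Z\}.$$

Take $a=\bar a-\eta$, $\delta=\eta/(2C_1)$ and $T=T_n+1$. Choose $Z'>Z$ with $\delta\cosh\lambda Z'\ge2M+2$. For large $n$ the upper hypothesis of Step 2 holds in each of three regions:

* on $|z|\le Z$, by the last display;
* on $Z\le|z|\le Z'$, because there $E\ge2\eta$ and $\alpha\le\bar a+\eta$;
* on $|z|\ge Z'$, by (14).

Apply Step 2 for one such $n$ and let $t\to\infty$. We get $\bar a\le a+C_1\delta=\bar a-\eta/2$, a contradiction. This proves the claim.

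**Step 4: convergence at the front.** Fix $\delta\le\delta_0$. By Step 3 and (14), both hypotheses of Step 2 hold with $a=\bar a$ at some large time $T$.

Where $\xi$ is bounded, we have $s=t/\theta+O(1)$. Since $\beta>1/\theta$, this gives $z<0$ for large $t$, and so $E\le\delta e^{\lambda\beta T-\lambda s}\to0$. Hence
$$\limsup_{t\to\infty}\ \sup_{|\xi|\le\Xi}\ |u-\Theta(\xi+\bar a)|\le\varepsilon+C_1\delta\max f\qquad\text{for every }\Xi.$$

On $\{|\xi|>\Xi\}$, (14) bounds the same difference by $2\varepsilon$ once $\Xi$ is large. Let $\delta\to0$ and then $\varepsilon\to0$. We obtain $u-\Theta(\xi+\bar a)\to0$ uniformly in $\mathbb R^N$. This is (6) with $R(t)=e^{(\bar a+t)/\theta}$, and $1/\theta=m(p-1)/(N-p)$. ∎

## 6. Proof of Theorem 2

We are in case I with $f\in C^1$, so the results of Section 3 are available.

**Step 1: tails.** We first show that
$$\limsup_{r\to\infty}r^ku(x,T)\le G_+(T)^{1/\gamma}. \tag{15}$$
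For large $C$, $\min\{1,Ce^{Ct}r^{-k}\}$ is a supersolution lying above $u_0$. Thus $u\le C_Tr^{-k}$ for $t\le T$.

Let $G'=\gamma((1+\eta)G+\kappa+\eta)$ with $G(0)=A_+^\gamma+\eta$, and fix $B$ with $G(0)^{1/\gamma}e^B>C_T$. For large $s_1$, the function $v=G^{1/\gamma}e^{g+h}$ satisfies $f(v)\le(1+\eta)v$ on $\{s\ge s_1\}\times[0,T]$. By Lemma 5 it is a supersolution there. It dominates $u$ initially, and strictly on the lateral boundary. Lemma 1 and $\eta\to0$ give (15).

As $\xi\to-\infty$ we have $\Theta'/\Theta\to1$ and $\Theta''/\Theta'\to1$. In particular $\Theta(\xi+c)/\Theta(\xi)\to e^c$, locally uniformly in $c$. Put $\tilde g(s)=\Theta^{-1}(e^{-ks})$. Then $\tilde g'\to-k$ and $\tilde g''\to0$ as $s\to\infty$.

By (12) and (15), for each $\eta>0$ and each large $T$ there is $s_1$ with
$$\Theta(T+a_--\eta+\tilde g)\le u(\cdot,T)\le\Theta(T+a_++\eta+\tilde g)\quad\text{for }s\ge s_1. \tag{16}$$

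**Step 2: a substitute for Lemma 2.** In (7) with $\Psi=\Theta_\pm$, we have $P\sim m^{p-1}\Theta^{1-\gamma}$ and $P'/P\to1-\gamma$ at $-\infty$. So, for admissible $\phi$,
$$|\Delta_pv^m|\le C\,\omega_\pm(\phi)\,r^{-p}\,\Theta(\phi)^{-\gamma}\quad\text{on }\{\phi<L_\pm\}. \tag{17}$$
Since $(1-\gamma)k>N-p$, there are also $L_0,\delta_1>0$ such that $\Delta_pv^m\ge0$ wherever $\phi\le-L_0$ and $|q-k|+|q_s|\le\delta_1$.

**Step 3: lower bound.** Take $\psi=a_--\eta+\tilde g-h$, with $h$ as in the proof of Lemma 5. If $s_0$ is large and $h$ varies slowly enough, then $|q-k|+|q_s|\le\delta_1$ on $[s_0,\infty)$. For $\phi=t+\psi-J(t)$, Step 2 then gives
$$\Delta_pv^m\ge-K\omega_-(\phi)\,e^{-ps+(1-\gamma)\phi}\quad\text{on }\{\phi<L_-\},$$
with $K$ independent of $\psi$.

The proof of Lemma 7 uses $f\in C^2$ and $\mathcal D[\psi]\ge0$ only to obtain this inequality. That proof therefore applies. Choosing $s_0,T,s_1,B$ in this order and using (16), we get $u\ge\Theta_-(t+\tilde g+a_--2\eta)$ for $t\ge T$, outside a fixed ball.

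**Step 4: upper bound.** Let $\nu=\gamma\inf_{\xi\le L_+}\Theta'(\xi)/\Theta(\xi)>0$. For $s\ge s_1$ and $t\ge T$ set
$$\phi=t+a_++\eta+\tilde g+h+\eta(1-e^{-\nu(t-T)}).$$
Here $s_1$ is large, $B$ is chosen so that $\phi(s_1,T)>L_+$, and $h$ varies slowly enough for $\phi$ to be admissible. On $\{\phi<L_+\}$,
$$r^{-p}\Theta(\phi)^{-\gamma}=\big(\Theta(\tilde g)/\Theta(\phi)\big)^\gamma\le e^{-\nu(t+a_+)}.$$
Also $\phi_t-1=\eta\nu e^{-\nu(t-T)}$. By (9) and (17), $\Theta_+(\phi)$, extended by $1$ for $s\le s_1$, is a supersolution if $T$ is large. The required size of $T$ does not depend on $s_1$ or $B$. By (16) and Lemma 1, this supersolution lies above $u$.

**Step 5: conclusion.** If $r=R_\pm(t)e^\sigma$ with $\sigma$ bounded, then $e^{-ks}=e^{-a_\pm-k\sigma}\Theta(-t)$. Hence $t+a_\pm+\tilde g=-k\sigma+o(1)$, and (5) follows as in Section 4.

Finally,
$$\ln\big(e^t\Theta(-t)\big)=\ln\Theta(0)+\int_{\Theta(-t)}^{\Theta(0)}\Big(\frac1{f(u)}-\frac1u\Big)du .$$
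By (5), the bounds (3) hold exactly when this quantity stays bounded as $t\to\infty$. When $f(u)\le u$, this is the stated integral condition, because $f(u)\sim u$ at $0$. ∎

## References

[AG] M. Alfaro, T. Giletti, Interplay of nonlinear diffusion, initial tails and Allee effect on the speed of invasions, *Ann. Sc. Norm. Super. Pisa Cl. Sci.* (5) 21 (2020), 1223–1255.

[AL] H. W. Alt, S. Luckhaus, Quasilinear elliptic-parabolic differential equations, *Math. Z.* 183 (1983), 311–341.

[AV] A. Audrito, J. L. Vázquez, The Fisher-KPP problem with doubly nonlinear "fast" diffusion, arXiv:1607.01338.

[BGHP] E. Bouin, J. Garnier, C. Henderson, F. Patout, Thin front limit of an integro-differential Fisher-KPP equation with fat-tailed kernels, *SIAM J. Math. Anal.* 50 (2018).

[C] X. Chen, Existence, uniqueness, and asymptotic stability of traveling waves in nonlocal evolution equations, *Adv. Differential Equations* 2 (1997), 125–160.

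[D] E. DiBenedetto, *Degenerate Parabolic Equations*, Springer, 1993.

[FM] P. C. Fife, J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, *Arch. Rational Mech. Anal.* 65 (1977), 335–361.

[GPV] V. A. Galaktionov, L. A. Peletier, J. L. Vázquez, Asymptotics of the fast-diffusion equation with critical exponent, *SIAM J. Math. Anal.* 31 (2000).

[HR] F. Hamel, L. Roques, Fast propagation for KPP equations with slowly decaying initial conditions, *J. Differential Equations* 249 (2010), 1726–1745.

[K] J. R. King, Self-similar behaviour for the equation of fast nonlinear diffusion, *Phil. Trans. R. Soc. Lond. A* 343 (1993), 337–375.

[KM] J. R. King, P. M. McCabe, On the Fisher–KPP equation with fast nonlinear diffusion, *Proc. R. Soc. Lond. A* 459 (2003), 2529–2546.

[LSU] O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type*, AMS, 1968.

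[O] F. Otto, $L^1$-contraction and uniqueness for quasilinear elliptic-parabolic equations, *J. Differential Equations* 131 (1996), 20–38.

[RT] J.-M. Roquejoffre, A. Tarfulea, Gradient estimates and symmetrization for Fisher-KPP front propagation with fractional diffusion, arXiv:1502.06304.
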